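\documentclass{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\RCAn}{RCA_0}
\DeclareMathOperator{\WKLn}{WKL_0}
\DeclareMathOperator{\WKL}{WKL}
\DeclareMathOperator{\ACAn}{ACA_0}
\DeclareMathOperator{\lev}{lev}
\newcommand{\N}{\mathbb{N}}
\newcommand{\restr}[2]{#1\!\upharpoonright\!#2}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\begin{frontmatter}
	\title{Vaught's Never-Two Theorem and\\Weak K\H{o}nig's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
	\begin{abstract}
		We show that Vaught's theorem, according to which no complete theory has exactly two countable models, is equivalent to Weak K\H{o}nig's Lemma over $\RCAn$. Moreover, in any $\omega$-model of $\WKLn$ in which arithmetical comprehension fails, every complete theory has either one or infinitely many models. Both results concern a case that was left open by Belanger.
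	\end{abstract}
\end{frontmatter}

\section{Introduction}

A theorem of Vaught states that a complete theory in a countable language cannot have exactly two countable models up to isomorphism. By examples due to Ehrenfeucht, every finite number above two does occur (cf.~\cite{Vaught}). In reverse mathematics, a model comes with its elementary diagram, and both models and isomorphisms have to exist as sets. The number of models of a theory therefore depends on the available set existence axioms. For background, we refer to Section~II.8 of \cite{Simpson}.

In this paper, we determine the strength of Vaught's theorem. Its effective version is false: Millar \cite{Millar} and Kudaibergenov \cite{Kudaibergenov} constructed decidable theories with exactly two decidable models. In \cite{Belanger}, Belanger studied theories with finitely many models over $\RCAn$. He showed that a theory with exactly two models exists whenever Weak K\H{o}nig's Lemma ($\WKL$) fails, while the classical proof of Vaught's theorem goes through in $\ACAn$. For the remaining case, in which $\WKL$ holds and arithmetical comprehension fails, he proved that a theory with a nonprincipal type has infinitely many models. He left open whether some other theory can have finitely many models, but more than one. The difficulty is that the Ryll-Nardzewski theorem is not available in this case. To our knowledge, it has remained open whether $\WKLn$ proves Vaught's theorem.

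Our method has parallels in Uftring's analysis of Effective Transfinite Recursion~\cite{Uftring}. There, the failure of a set existence axiom is turned into a tool: a binary tree without a path is used to store unbounded numerical witnesses in the set that the recursion principle provides (cf.~\cite[Proposition~21]{Uftring}). If $\WKL$ holds, on the other hand, a recursion with bounded steps can be carried out without $\Pi^0_2$-induction (cf.~\cite[Proposition~17]{Uftring}). Our coding resembles the first idea, with isomorphisms instead of recursively defined sets. When the range of a function or a bound on certain witnesses fails to exist, we store the missing numbers in the positions at which elements occur in our models. They can then be recovered from any isomorphism. The second idea has an analogue in our back-and-forth argument.

In Section~\ref{sec:vaught}, we will state our two main results. The first says that Vaught's theorem is equivalent to $\WKL$. The second says that, if $\WKL$ holds and arithmetical comprehension fails, no standard number $n \geq 2$ is the number of models of a complete theory. That section also contains short proofs for the cases that are essentially known from \cite{Vaught} and \cite{Belanger}.

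In Section~\ref{sec:finite}, we will treat the new case, that of theories with finitely many $n$-types for every $n$. The closest earlier results are those of Nurtazin \cite{Nurtazin} and Goncharov \cite{Goncharov}, who showed that decidable structures, and computable structures under a $\Delta^0_2$-hypothesis, have one or infinitely many copies up to computable isomorphism. Like Goncharov, we build new models by switching between two given ones. However, their proofs diagonalize against a list of all computable functions. We have no list of the possible isomorphisms, and the coding of witnesses takes its place.

\section{Vaught's Theorem}\label{sec:vaught}

We first fix our conventions. A \emph{complete theory} is a consistent set $T$ of sentences in a countable language that contains each sentence or its negation. We can thus decide whether a formula is consistent with $T$, and $\RCAn$ proves that $T$ has a model (cf.~\cite[Theorem~II.8.4]{Simpson}).

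It is convenient to enumerate the elements of a model with repetitions. Then, the domain is always $\N$ and equality is a congruence. An isomorphism is given by functions $\gamma$ and $\delta$ that preserve all formulas and are inverse to each other up to this congruence. In this form, a model is the same as a complete extension of $T$, in the language with a constant for each number, in which every existential sentence is witnessed by a constant. Choosing least representatives leads back to the usual notions. We write $\restr{\bar a}{n}$ for the first $n$ entries of a tuple $\bar a$, and $*$ for concatenation.

\begin{definition}
	A complete theory is \emph{$\aleph_0$-categorical} if any two of its models are isomorphic. It has \emph{exactly $n$ models} if there are $n$ pairwise non-isomorphic models such that every model is isomorphic to one of them. \emph{Vaught's theorem} is the statement that no complete theory has exactly two models.
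\end{definition}

The following are the main results of this paper:

\begin{theorem}[$\RCAn$]\label{thm:vaught}
	The following are equivalent:
	\begin{enumerate}[label=\alph*)]
		\item Weak K\H{o}nig's Lemma,
		\item Vaught's theorem.
	\end{enumerate}
\end{theorem}

\begin{theorem}[$\WKLn$]\label{thm:many}
	Assume that arithmetical comprehension fails. Let $T$ be a complete theory that is not $\aleph_0$-categorical.
	\begin{enumerate}[label=\alph*)]
		\item For each standard number $q$, there are $q$ pairwise non-isomorphic models of~$T$.
		\item If $\Pi^0_2$-induction along $\N$ holds, there is an infinite sequence of pairwise non-isomorphic models of $T$.
	\end{enumerate}
\end{theorem}

Part a) is a scheme, with one instance for each $q$. We begin with the reversal in Theorem~\ref{thm:vaught}. It is due to Belanger \cite{Belanger} and rests on the idea of \cite{Millar,Kudaibergenov}. We include a proof in order to keep the paper self-contained. As in \cite{Uftring}, an infinite $0$-$1$-sequence determines a number through the point at which it leaves a tree.

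\begin{proposition}[$\RCAn$]\label{prop:reversal}
	If $\WKL$ fails, then some complete theory has exactly two models.
\end{proposition}

\begin{proof}
	Let $S$ be an infinite binary tree without a path. Our language has unary symbols $P_n$ and binary symbols $R_n$ for $n \in \N$. We read $P_n(a)$ as saying that the \emph{height} of $a$ exceeds $n$. For distinct $a$ and $b$, let $\lambda(a, b)$ be the sequence of truth values of $R_n(a, b)$ for all $n$ below the heights of both elements. We call a structure \emph{rich} if it satisfies the following first-order schemes:
	\begin{enumerate}[label=(\roman*)]
		\item $P_{n+1}$ is contained in $P_n$, and $R_n$ is a symmetric and irreflexive relation on~$P_n$.
		\item For distinct $a, b \in P_n$, the first $n + 1$ entries of $\lambda(a, b)$ form a sequence in~$S$.
		\item Let $h \in \N$, let $a_0, \dots, a_{k-1}$ be distinct, and let $\sigma_i \in S$ be such that $|\sigma_i|$ is the minimum of $h$ and the height of $a_i$. Then, there is a further element $b$ of height $h$ with $\lambda(a_i, b) = \sigma_i$ for all $i < k$.
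	\end{enumerate}
	We build rich structures by adding the elements required in (iii) one at a time. For an earlier element $a$ that is not mentioned in the requirement, we let $\lambda(a, b)$ be any sequence in $S$ of the correct length. Starting from the empty structure, we obtain $A_0$, in which all heights are finite. Starting from a single element of infinite height, we obtain $A_1$.

	Let $\psi(\bar x, y)$ be quantifier-free, with symbols of index below $h$. In a rich structure, $\psi(\bar a, y)$ has a witness outside of $\bar a$ if and only if the atomic diagram of $\bar a$ in these symbols can be extended by a new element that satisfies $\psi$, in a way that respects (i) and (ii) for indices below $h$. Indeed, such an extension is realized by an element of height at most $h$, due to (iii). This gives a primitive recursive quantifier elimination that is correct in all rich structures. Thus, each of them has an elementary diagram, and they all have the same complete theory $T$. Every model of $T$ is rich.

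	In any model of $T$, the point at which the truth values of $R_n(a, b)$ leave $S$ bounds the height of $a$ or that of $b$, provided that $a \neq b$. So at most one element has infinite height, and the function that gives the heights of the others exists by $\Delta^0_1$-comprehension. Two models with the same number of elements of infinite height are isomorphic: we match these elements first, and then use (iii) to go back and forth. This is a primitive recursion on finite maps, since heights and the sequences $\lambda(a, b)$ can be computed. Hence, every model is isomorphic to exactly one of $A_0$ and $A_1$.
\end{proof}

For the other direction, we will repeatedly need models in which witnesses appear at known positions:

\begin{lemma}[$\WKLn$]\label{lem:witness}
	Let $T$ be a complete theory. Consider formulas $\varphi_{j,t}(\bar x, \bar y)$ for $j, t \in \N$, where the tuples of variables depend only on $j$, such that $\varphi_{j,t+1}$ implies $\varphi_{j,t}$ in $T$. Then, there are a model $N$ of $T$ and a function $W$ with
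	\begin{equation}\label{eq:witness}
		N \models \exists \bar y\ \varphi_{j,t}(\bar a, \bar y) \to \varphi_{j,t}(\bar a, W(j, \bar a))
	\end{equation}
	for all $j, t \in \N$ and all tuples $\bar a$ of the appropriate length.
\end{lemma}

\begin{proof}
	We may assume that every formula $\psi(\bar x, y)$ occurs in our list, as a sequence that is constant in $t$. Let $W$ map the pairs $(j, \bar a)$ to disjoint tuples of distinct numbers that exceed the entries of $\bar a$. We regard the instances of (\ref{eq:witness}) as axioms about the constants.

	Any finitely many of these axioms are consistent with $T$. To see this, we interpret the constants in some model of $T$, in increasing order. When we reach the least entry of $W(j, \bar a)$, the entries of $\bar a$ have been interpreted. We then choose the whole tuple $W(j, \bar a)$ so that it satisfies $\varphi_{j,t}$ for the largest relevant $t$ for which this is possible.

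	Now, consider the tree that contains a truth assignment to the first $k$ sentences if it is consistent with $T$ and falsifies none of the first $k$ axioms. This tree is decidable and infinite. Any path is a model as desired.
\end{proof}

\begin{definition}
	A complete theory $T$ has \emph{finitely many $n$-types} if there is a bound on the size of all finite sets of formulas in the variables $x_0, \dots, x_{n-1}$ whose members are consistent with $T$ and pairwise inconsistent over $T$. It has \emph{finitely many types} if this holds for every $n \in \N$.
\end{definition}

The next two propositions deal with theories that do not have this property. The first one is a version of Vaught's argument.

\begin{proposition}[$\ACAn$]\label{prop:ACA}
	If a complete theory $T$ has infinitely many $n$-types for some $n$, then it has three pairwise non-isomorphic models.
\end{proposition}

\begin{proof}
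	We decide the formulas in $n$ variables one after the other, such that the conjunction of our decisions always has arbitrarily many consistent strengthenings that are pairwise inconsistent. This arithmetical recursion yields a nonprincipal complete type $p(\bar x)$. For new constants $\bar c$, the complete theory $p(\bar c)$ has infinitely many $n$-types as well. So it has a nonprincipal complete type $p'(\bar c, \bar y)$.

	The omitting types theorem, whose usual proof is arithmetical, gives a model $M_0$ of $T$ that omits $p$. It also gives a model $M_1$ of $T$ in which $p'$ is omitted over some realization of $p$. Finally, we apply Lemma~\ref{lem:witness} to the finite parts of $p$ and of $p'$. The resulting model realizes $p$, and it realizes $p'$ over every realization of~$p$. So it is isomorphic to neither of the non-isomorphic models $M_0$ and $M_1$.
\end{proof}

The second one is close to Belanger's result on nonprincipal types. It shows the coding of witnesses in its simplest form.

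\begin{proposition}[$\WKLn$]\label{prop:not_ACA}
	Assume that arithmetical comprehension fails, and that the complete theory $T$ has infinitely many $n$-types for some $n$. For every finite or infinite sequence of models $M_l$ of $T$, there is a model that is isomorphic to none of them. Moreover, there is an infinite sequence of pairwise non-isomorphic models of $T$.
\end{proposition}

\begin{proof}
	Fix an injection $f: \N \to \N$ whose range does not exist (cf.~\cite[Lemma~III.1.3]{Simpson}). For each $s$, we search for $s^{n+1} + 1$ consistent formulas in $n$ variables that are pairwise inconsistent. Let $\chi_s$ be the first of them that is not satisfied by any tuple with entries below $s$ in any $M_l$ with $l < s$. Let $\varphi_{j,t}(\bar y)$ be $\chi_s(\bar y)$ if $f(s) = j$ holds for some $s \leq t$, and let it be a tautology otherwise. Lemma~\ref{lem:witness} gives $N$ and $W$ such that $f(s) = j$ implies $N \models \chi_s(W(j))$.

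	Assume that $\gamma: N \to M_l$ is an isomorphism. If $f(s) = j$, then $\gamma(W(j))$ satisfies $\chi_s$ in $M_l$. So $s$ is at most the maximum of $l$ and the entries of $\gamma(W(j))$. Thus, the range of $f$ exists, which is a contradiction.

	For the second claim, note that $W$ does not depend on the given models, and that $\chi_s$ is found by finitely many queries to their diagrams. If arbitrary sets take the place of these diagrams and no formula qualifies, we use the first one. The statement that $N$ is a complete extension of $T$ containing the axioms from the proof of Lemma~\ref{lem:witness} is then a $\Pi^0_1$-relation between $N$ and the given sequence. Each sequence is related to some $N$. By $\Pi^0_1$-dependent choice, which is provable in $\WKLn$ (cf.~\cite[Section~VIII.2]{Simpson}), there is an infinite sequence in which each member is related to the sequence of its predecessors.
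\end{proof}

\section{Theories with Finitely Many Types}\label{sec:finite}

Classically, a theory with finitely many types is $\aleph_0$-categorical. In this section, we show in $\WKLn$ that it can only fail to be so by having many models:

\begin{theorem}[$\WKLn$]\label{thm:finite}
	Let $T$ be a complete theory with finitely many types that is not $\aleph_0$-categorical. Then, statements a) and b) of Theorem~\ref{thm:many} hold for~$T$.
\end{theorem}

We first identify an object that fails to exist if $T$ is not $\aleph_0$-categorical. We write $[j]$ for the tuple $(0, \dots, j-1)$.

\begin{definition}[Demands]
	A \emph{family of demands} on a model $M$ consists of formulas $\varphi_{j,t}(x_0, \dots, x_{j-1}, y)$ for $j, t \in \N$ such that $\varphi_{j,t+1}$ implies $\varphi_{j,t}$ and $M \models \exists y\ \varphi_{j,t}([j], y)$ holds. It is \emph{bounded} if there is a function $h$ with
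	\begin{equation*}
		\forall j, t \in \N\ \exists b \leq h(j)\ M \models \varphi_{j,t}([j], b).
	\end{equation*}
\end{definition}

\begin{proposition}[$\WKLn$]\label{prop:iso}
	Let $M$ and $M'$ be models of a complete theory. If all families of demands on $M$ and on $M'$ are bounded, then $M$ and $M'$ are isomorphic.
\end{proposition}

\begin{proof}
	For tuples $\bar a$ in $M$ and $\bar b$ in $M'$ of the same length, we write $\bar a \approx \bar b$ if they satisfy the same formulas. This is a $\Pi^0_1$-relation. We index all triples $(\bar a, a, \bar b)$ by numbers $j$ that exceed their entries. For such a triple, let $\theta_t(\bar x, y)$ be the conjunction of the first $t$ formulas that hold of $\bar a * \langle a \rangle$ in $M$. Let $\varphi_{j,t}([j], y)$ express $\theta_{t'}(\bar b, y)$, where $t' \leq t$ is maximal with $M' \models \exists y\ \theta_{t'}(\bar b, y)$. With tautologies at all other indices, this is a family of demands on $M'$. Let $h$ be a bound for it.

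	If $\bar a \approx \bar b$ holds, then we always have $t' = t$. By $\Sigma^0_1$-bounding, there is thus a single $b \leq h(j)$ with $\bar a * \langle a \rangle \approx \bar b * \langle b \rangle$. Exchanging $M$ and $M'$, we obtain a bound $h'$ for the opposite direction. By primitive recursion, we define an increasing function $H$ such that $H(i) \geq i$ holds, and such that $H(i)$ exceeds the values of $h$ and $h'$ on all triples whose tuples have length $i$ and whose entries are at most $i$ or at most $H(i-1)$.

	A \emph{play} of length $k$ is a pair of $k$-tuples $\bar a$ and $\bar b$ with $a_i, b_i \leq H(i)$, $a_{2i} = i$, and $b_{2i+1} = i$ for all relevant $i$. The existence of a play of length $k$ with $\bar a \approx \bar b$ is a $\Pi^0_1$-statement, since the quantifier over plays is bounded. By the choice of $H$, it follows for all $k$ by $\Pi^0_1$-induction. Consider the tree of plays $(\bar a, \bar b)$, of any length $k$, whose two tuples agree on those among the first $k$ formulas that have their free variables among $x_0, \dots, x_{k-1}$. This tree is decidable, bounded, and infinite. It has a path by Bounded K\H{o}nig's Lemma (cf.~\cite[Lemma~IV.1.4]{Simpson}). Setting $\gamma(i) := b_{2i}$ and $\delta(i) := a_{2i+1}$ along this path, we obtain an isomorphism.
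\end{proof}

Until the proof of Theorem~\ref{thm:finite} is complete, we work in $\WKLn$ and fix a theory $T$ as in that theorem. By Proposition~\ref{prop:iso}, we can also fix a model $M$ of $T$ and a family of demands $\varphi_{j,t}$ on $M$ that is not bounded.

The plan is as follows. We assemble models $K_l$ from finite pieces of a model $N$ in which all demands are met at known positions. From time to time, $K_l$ replaces most of its current piece by a copy of a piece of $M$, in which some demand may be met very late. These replacements are scheduled by a stack of guesses, each saying that the types of some length will not split any further. Whenever certain guesses turn out to be wrong, two of our models differ in how quickly they meet a demand. An isomorphism between them will therefore certify that some guesses are correct. From these, we will compute a bound for our family of demands.

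We start with finite approximations to types. Set $m_0 := 1$ and
\begin{equation*}
	m_{t+1} := m_t + t + \sum_{j \leq t} m_t^j + 1.
\end{equation*}
Let $(\psi_t)_{t \in \N}$ enumerate all formulas with free variables among $y, x_0, x_1, \dots$, such that $x_i$ is free in $\psi_t$ only if $i < m_t$. The $t$-th \emph{Henkin formula} is $\exists y\ \psi_t(y) \to \psi_t(x_{m_{t+1}-1})$.

\begin{definition}[Diagrams]\label{def:diagrams}
	By recursion, we fix finite sets $\Delta_0 \subseteq \Delta_1 \subseteq \dots$ that exhaust the formulas in the variables $x_i$, where the free variables of $\Delta_t$ are among $x_0, \dots, x_{m_t-1}$. A \emph{$t$-diagram of length $n$} is a conjunction that contains, for each formula in $\Delta_t$ with free variables among $x_0, \dots, x_{n-1}$, either this formula or its negation. We require the following:
	\begin{itemize}
		\item For $j \leq t$, the set $\Delta_t$ contains all formulas that result from $\varphi_{j,t}$ or $\exists y\ \varphi_{j,t}$ if we substitute variables $x_i$ with $i < m_t$ for the free variables.
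		\item The set $\Delta_{t+1}$ contains the $t$-th Henkin formula. It also contains $\exists x_n \dots \exists x_{n'-1}\ \theta$ for all $n \leq n' \leq m_t$ and all $t$-diagrams $\theta$ of length $n'$.
	\end{itemize}
	For tuples of equal length in any two models of $T$, we write $\bar a \equiv_t \bar b$ if they satisfy the same $t$-diagram.
\end{definition}

The relation $\bar a \equiv_t \bar b$ passes to initial segments and to smaller values of $t$. By the second requirement, we have the following extension property:
\begin{equation}\label{eq:ext}
	\begin{minipage}{0.85\textwidth}
		If $\bar a \equiv_{t+1} \bar b$ holds and $\bar a'$ is an extension of $\bar a$ of length at most $m_t$, then $\bar b$ has an extension $\bar b'$ with $\bar a' \equiv_t \bar b'$.
	\end{minipage}
\end{equation}
There are only finitely many $t$-diagrams of each length, and we can decide which of them are realized in $M$ over a given tuple. So we can define an increasing function $B$ with $B(t) \geq t$ by primitive recursion, such that the following holds for $t > 0$: if a tuple in $M$ with entries at most $B(t-1)$ has an extension of length $m_t$ with a given $t$-diagram, then it has such an extension with entries at most $B(t)$.

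Next, we introduce the guesses:

\begin{definition}[Nodes]
	A \emph{node} is a pair $\nu = (u, s)$ with $u \leq s$. We identify it with its code, which is at least $s$, and call $\lev(\nu) := u$ its \emph{level}.
	\begin{itemize}
		\item The \emph{end} $e(\nu)$ is the least $t > s$ such that some $s$-diagram of length $m_u$ is implied by two different $t$-diagrams of length $m_u$ that are consistent with~$T$.
		\item The \emph{delay} $d(\nu)$ is the least $t > e(\nu)$ such that, for some $j \leq u$, there is no $b \leq B(e(\nu))$ with $M \models \varphi_{j,t}([j], b)$.
	\end{itemize}
	If there is no such $t$, the respective value is $\infty$. A node with $e(\nu) = \infty$ is called \emph{permanent}.
\end{definition}

The relations $e(\nu) = t$ and $d(\nu) = t$ are decidable for $t \in \N$, and permanence is a $\Pi^0_1$-property. For $\nu = (u, s)$ and tuples $\bar a$ and $\bar b$ of length $m_u$, we have
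\begin{equation}\label{eq:quiet}
	\bar a \equiv_s \bar b \text{ and } t < e(\nu) \quad \Longrightarrow \quad \bar a \equiv_t \bar b.
\end{equation}

\begin{lemma}\label{lem:permanent}
	There are permanent nodes of every level. However, there is no sequence of permanent nodes with unbounded levels.
\end{lemma}

\begin{proof}
	The number of consistent $t$-diagrams of length $m_u$ does not decrease with~$t$. It is bounded because $T$ has finitely many $m_u$-types. By $\Sigma^0_1$-induction, it attains its maximum at some $s \geq u$. Then, $(u, s)$ is permanent.

	Assume that there is a sequence as in the second claim. Given $j$, we can find a permanent node $(u, s)$ with $m_u > j$. For $b \in M$, let $\bar a_b$ be the tuple $[j] * \langle b, \dots, b \rangle$ of length $m_u$. We can compute a number $h(j)$ such that, for every $b$, there is some $b' \leq h(j)$ with $\bar a_b \equiv_s \bar a_{b'}$. By (\ref{eq:quiet}), these two tuples satisfy the same formulas. So $h$ bounds our family of demands, which is a contradiction.
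\end{proof}

We would like to know in advance whether one node is delayed before another one ends. Weak K\H{o}nig's Lemma provides a sufficient approximation. The conditions
\begin{equation*}
	d(\mu) < \infty \,\land\, d(\mu) + 1 < e(\nu) \qquad \text{and} \qquad e(\nu) < \infty \,\land\, d(\mu) + 1 \geq e(\nu)
\end{equation*}
are $\Sigma^0_1$ and exclude each other. By $\Sigma^0_1$-separation (cf.~\cite[Lemma~IV.4.4]{Simpson}), there is a relation $\mu \prec \nu$ that contains all pairs of the first kind and none of the second. Thus, we have
\begin{align}
	\mu \prec \nu \text{ and } e(\nu) < \infty \quad &\Longrightarrow \quad e(\mu) < d(\mu) < e(\nu) - 1,\label{eq:prec1}\\
	\mu \nprec \nu \text{ and } e(\nu) = \infty \quad &\Longrightarrow \quad d(\mu) = \infty.\label{eq:prec2}
\end{align}

\begin{lemma}\label{lem:prec}
	If $\nu$ is permanent, then there are permanent nodes $\mu \prec \nu$ of arbitrarily large level.
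\end{lemma}

\begin{proof}
	Assume that there is no such node of level at least $v$. By Lemma~\ref{lem:permanent}, each level $u \geq v$ then has a node that is not in relation $\prec$ to $\nu$. Let $\mu_u$ be the least one. By (\ref{eq:prec2}), we have $d(\mu_u) = \infty$.

	If almost all $\mu_u$ are permanent, this contradicts Lemma~\ref{lem:permanent}. Otherwise, given $j$, we can search for some $u \geq \max(j, v)$ with $e(\mu_u) < \infty$ and set $h(j) := B(e(\mu_u))$. Because of $d(\mu_u) = \infty$, the formula $\varphi_{j,t}([j], y)$ has a witness $b \leq h(j)$ for all large $t$, and hence for all $t$. So our family of demands is bounded, which is again a contradiction.
\end{proof}

\begin{definition}[The stack]
	We define a finite stack of nodes that changes in steps. The step at which a node is pushed is its \emph{entry time}. At step $0$, we push a fixed permanent node, the \emph{root}. At step $t > 0$, let $\nu$ be the top node and let $a$ be its entry time.
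	\begin{itemize}
		\item If $e(\nu) \leq t$, we pop $\nu$.
		\item Otherwise, we push the least node $\mu \leq t$ with $\mu \prec \nu$, $\lev(\mu) \geq a$, and $e(\mu) > t$, if there is one. We call $\nu$ the \emph{parent} of $\mu$.
	\end{itemize}
\end{definition}

After step $t$, every node $\nu$ on the stack satisfies $e(\nu) > t$. This follows by induction: if a node below the top had $e(\nu) = t$, then the node above it would have ended earlier, by (\ref{eq:prec1}). Consequently, a node is pushed at most once, and it is popped exactly at step $e(\nu)$. In particular, a node ends no later than the nodes below it. We also note that a node $(u, s)$ other than the root has entry time at least $s$, and that $u$ is at least the entry time of its parent.

\begin{lemma}\label{lem:stack}
	Every permanent node that enters the stack is the parent of a permanent node. The entry times of permanent nodes are unbounded.
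\end{lemma}

\begin{proof}
	Let $\nu$ be permanent with entry time $a$. By Lemma~\ref{lem:prec}, there is a permanent $\mu^* \prec \nu$ with $\lev(\mu^*) \geq a$. By bounded $\Sigma^0_1$-comprehension (cf.~\cite[Theorem~II.3.9]{Simpson}), there is a number $t_0 \geq \max(a, \mu^*)$ such that each node $\mu \leq \mu^*$ is permanent or satisfies $e(\mu) \leq t_0$. If the node above $\nu$ after step $t_0$ exists and is permanent, we are done. Otherwise, $\nu$ is on top at the beginning of some step $t > t_0$. At this step, we push a node $\mu \leq \mu^*$ with $e(\mu) > t$. This node is permanent.

	If all entry times of permanent nodes were at most $b$, then all these nodes would be on the stack after step $b$. By $\Pi^0_1$-induction, there would be a topmost one, in contradiction to the first claim.
\end{proof}

We now fix a function $q: \N \to \N$. For part a) of the theorem, it is constant with a standard value. For part b), we take $q(k) := k$ and assume $\Pi^0_2$-induction. We divide the positions of the stack above the root into consecutive \emph{blocks}. Block $k$ consists of $q(k) + 1$ positions, which we call its \emph{places} $0, \dots, q(k)$. A node at place $0$ is called a \emph{base}. Block $k$ is \emph{permanent} if a permanent node is pushed at its last place. In this case, we write $E(k)$ for the entry time of that node.

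Block $0$ is permanent, and so is the successor of any permanent block. For part a), this follows by a standard number of applications of Lemma~\ref{lem:stack}. For part b), Lemma~\ref{lem:stack} and $\Sigma^0_2$-induction, which is equivalent to $\Pi^0_2$-induction, show that every position receives a permanent node. In both cases, the values $E(k)$ of permanent blocks are increasing and, by Lemma~\ref{lem:stack}, unbounded.

\begin{lemma}\label{lem:parity}
	There is a parity $\varepsilon \in \{0, 1\}$ with the following property: for every function $g$ and every $b \in \N$, there is a permanent block $k$ of parity $\varepsilon$ with $E(k) \geq b$ and $E(k+1) > g(E(k))$.
\end{lemma}

\begin{proof}
	Assume that both parities fail. Taking maxima, we find $g$ and $b$ such that $E(k+1) \leq g(E(k))$ holds for all permanent blocks $k$ with $E(k) \geq b$. Let $k_0$ be such a block. We define $E'(k)$ for $k \geq k_0$ by primitive recursion. Set $E'(k_0) := E(k_0)$. Let $E'(k+1)$ be the entry time of the node that occupies the last place of block $k + 1$ after step $g(E'(k))$, or $0$ if there is none.

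	By $\Pi^0_1$-induction on $k \geq k_0$, a permanent node is pushed at the last place of block $k$ at step $E'(k)$. These nodes form a sequence. Their levels are unbounded, since each of them is at least the entry time of the respective parent. This contradicts Lemma~\ref{lem:permanent}.
\end{proof}

We call the blocks of parity $\varepsilon$ \emph{active}. For $l > 0$, a step is an \emph{$l$-step} if it pushes or pops a node at place $l$ of an active block. The node at place $l - 1$ of this block is the \emph{owner} of the step, and the node at place $0$ is its \emph{base}. There are no $0$-steps. If $t$ is an $l$-step with base $\eta$, then we have
\begin{equation}\label{eq:margin}
	t + 2 < e(\eta).
\end{equation}
Indeed, the node $\mu$ that is pushed or popped satisfies $e(\mu) \geq t$. If $e(\eta)$ is finite, then so is $e(\nu) \leq e(\eta)$ for the owner $\nu$, and (\ref{eq:prec1}) yields $e(\nu) > t + 2$.

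Next, we apply Lemma~\ref{lem:witness} to two kinds of sequences: our demands, and the sequences of $t$-diagrams of all tuples $\alpha$ in $M$, with the variables split at any $n \leq |\alpha|$. We obtain a model $N$ and functions $W_j$ and $W_\alpha$ such that, for all tuples $\bar b$ in $N$ of appropriate length and all $t$, we have
\begin{gather}
	N \models \exists y\ \varphi_{j,t}(\bar b, y) \to \varphi_{j,t}(\bar b, W_j(\bar b)),\label{eq:W1}\\
	\bar b' \equiv_t \alpha \text{ for some extension } \bar b' \text{ of } \bar b \quad \Longrightarrow \quad \bar b * W_\alpha(\bar b) \equiv_t \alpha.\label{eq:W2}
\end{gather}

\begin{definition}[The pieces]\label{def:pieces}
	Let $l \in \N$. By primitive recursion, we define tuples $\beta_t = \beta^l_t$ in $N$ of length $m_t$, together with tuples $\alpha_t$ in $M$ of length $m_t + t$ for all $l$-steps $t$. We start with $\beta_0 := \langle 0 \rangle$. Given $\beta_t$, we first define a tuple $\beta_t^*$ of length $m_t + t$:
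	\begin{itemize}
		\item If $t$ is not an $l$-step, we obtain $\beta_t^*$ by appending $t$ zeros to $\beta_t$.
		\item If $t$ is an $l$-step, let $u$ be the level of its base. Let $\alpha^-$ be the tuple $\alpha_{t^-}$ for the last $l$-step $t^- < t$ with the same owner, or the empty tuple if there is no such step. Let $\alpha'$ be the least extension of $\alpha^-$ in $M$ with entries at most $B(t)$ that satisfies $\alpha' \equiv_t \beta_t$. (If there is none, use $m_t$ zeros.) We set
		\begin{equation*}
			\alpha_t := \alpha' * [t] \qquad \text{and} \qquad \beta_t^* := (\restr{\beta_t}{m_u}) * W_{\alpha_t}(\restr{\beta_t}{m_u}).
		\end{equation*}
	\end{itemize}
	To obtain $\beta_{t+1}$ from $\beta_t^*$, we append $W_j(\bar b)$ for every $j \leq t$ and every choice of $j$ indices below $m_t$, where $\bar b$ lists the entries of $\beta_t^*$ at these indices. Finally, we append an element that makes the $t$-th Henkin formula true.
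\end{definition}

Thus, $\beta_{t+1}$ extends $\beta_t$ unless $t$ is an $l$-step. In that case, at least the first $m_u$ entries are kept. All entries of $\alpha_t$ are at most $B(t)$.

\begin{lemma}\label{lem:pieces}
	The extension $\alpha'$ in Definition~\ref{def:pieces} always exists, and $\restr{\beta_{t+1}}{m_t} \equiv_t \beta_t$ holds for all $t$. If $t$ is an $l$-step with owner $\nu$ and base $\eta$, then we have
	\begin{equation}\label{eq:follow}
		\restr{\beta_{\tau}}{|\alpha_t|} \equiv_r \alpha_t \qquad \text{for all } \tau, r \in \N \text{ with } t < \tau \leq e(\nu) \text{ and } r + 1 < e(\eta).
	\end{equation}
\end{lemma}

\begin{proof}
	By $\Pi^0_1$-induction on $\tau$, we show that the first two claims hold for all steps below $\tau$ and that (\ref{eq:follow}) holds for $\tau$. If $\tau$ is not an $l$-step, then $\beta_{\tau+1}$ extends $\beta_\tau$ and there is nothing to show. So let $\tau$ be an $l$-step, with owner $\nu'$ and base $\eta' = (u, s)$.

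	We first find $\alpha'$. We have $\restr{\beta_\tau}{|\alpha^-|} \equiv_{\tau+1} \alpha^-$. If $\alpha^-$ is empty, this holds because $T$ is complete. Otherwise, it follows from (\ref{eq:margin}) and the induction hypothesis (\ref{eq:follow}) with $r := \tau + 1$. By (\ref{eq:ext}), the tuple $\alpha^-$ has an extension with the same $\tau$-diagram as $\beta_\tau$. Since the entries of $\alpha^-$ are at most $B(\tau - 1)$, there is such an extension with entries at most $B(\tau)$.

	Next, we prove (\ref{eq:follow}) for $\tau + 1$ and $t = \tau$. We have $\restr{\alpha_\tau}{m_u} \equiv_\tau \restr{\beta_\tau}{m_u}$ and $s \leq \tau$. Consider $r > \tau$ with $r + 1 < e(\eta')$. By (\ref{eq:quiet}), the same relation holds for $\equiv_{r+1}$. Because of $|\alpha_\tau| \leq m_r$, we can apply (\ref{eq:ext}) and (\ref{eq:W2}) to conclude $\beta_\tau^* \equiv_r \alpha_\tau$. By (\ref{eq:margin}), this covers $r = \tau + 1$, and hence all smaller $r$ as well. In particular, we obtain
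	\begin{equation*}
		\restr{\beta_{\tau+1}}{m_\tau} \equiv_\tau \restr{\alpha_\tau}{m_\tau} \equiv_\tau \beta_\tau.
	\end{equation*}

	Finally, consider an $l$-step $t < \tau$ whose owner $\nu$ satisfies $\tau + 1 \leq e(\nu)$. If $\nu = \nu'$, then $\alpha_\tau$ extends $\alpha_t$ and both steps have the same base. So (\ref{eq:follow}) follows from the previous paragraph. Otherwise, let $k$ be the block of $\nu$. As $\nu$ is still on the stack, step $\tau$ takes place in a later active block, i.e., in block $k + 2$ or above. So the parent of $\eta'$ lies above block $k$. No node above block $k$ was on the stack after step $t$. Hence, this parent was pushed later, and we have $u \geq t + 1$. Step $\tau$ therefore keeps the first $m_{t+1} \geq |\alpha_t|$ entries of $\beta_\tau$, and (\ref{eq:follow}) follows from the induction hypothesis.
\end{proof}

We can now define the model $K_l$. A formula $\psi$ holds in $K_l$, with each $x_i$ interpreted by $i$, if and only if $N \models \psi(\beta^l_t)$ holds for some $t$ with $\psi \in \Delta_t$. By Lemma~\ref{lem:pieces}, this does not depend on the choice of $t$. The result is a complete extension of $T$, since any finitely many formulas lie in a common $\Delta_t$. It has witnesses because of the Henkin formulas. The whole sequence $(K_l)_{l \in \N}$ exists by $\Delta^0_1$-comprehension, and we have
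\begin{equation}\label{eq:K}
	[m_t] \equiv_t \beta^l_t,
\end{equation}
where the tuple on the left is taken in $K_l$.

The next lemma shows how to read off permanent nodes from an isomorphism.

\begin{lemma}\label{lem:certificate}
	Let $l' < l$, and let $\gamma: K_l \to K_{l'}$ be an isomorphism with inverse $\delta$. Let $G$ be an increasing function with $G(t) \geq t$ such that $\gamma$ and $\delta$ map all numbers below $m_t$ to numbers below $m_{G(t)}$. Consider an active block $k$ with $l \leq q(k)$. Assume that, after some step $t$, the last places of the blocks $k$ and $k + 1$ are occupied by nodes with entry times $a$ and $v$ such that
	\begin{equation}\label{eq:certificate}
		G(a + 1) < v \qquad \text{and} \qquad G(v) \leq t.
	\end{equation}
	Then, the node at place $0$ of block $k$ after step $t$ is permanent.
\end{lemma}

\begin{proof}
	Let $\eta$, $\nu$, and $\mu$ be the nodes at the places $0$, $l - 1$, and $l$ of block $k$ after step $t$. Let $a' \leq a$ be the entry time of $\mu$. Assume for contradiction that $e(\eta)$ is finite. Then, so is $e(\nu)$. For $t' := e(\mu)$ and $r := d(\mu)$, we obtain
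	\begin{equation*}
		t < t' < r < r + 1 < e(\nu) \leq e(\eta)
	\end{equation*}
	from (\ref{eq:prec1}). By definition of $r$, there is some $j \leq \lev(\mu) \leq a'$ such that $\varphi_{j,r}([j], y)$ has no witness $b \leq B(t')$ in $M$.

	First, we show that this demand is met late in $K_l$. Both $a'$ and $t'$ are $l$-steps with owner $\nu$. So $\alpha_{t'}$ extends $\alpha_{a'}$, and it has the entries $0, \dots, j - 1$ at the indices
	\begin{equation*}
		\bar c := (m_{a'}, \dots, m_{a'} + j - 1).
	\end{equation*}
	These indices are below $m_{a+1}$. By (\ref{eq:follow}) with $\tau := r$ and by (\ref{eq:K}), the first $|\alpha_{t'}|$ elements of $K_l$ have the same $r$-diagram as $\alpha_{t'}$. All entries of $\alpha_{t'}$ are at most $B(t')$, and $\Delta_r$ contains the relevant instances of $\varphi_{j,r}$ and $\exists y\ \varphi_{j,r}$. We conclude
	\begin{equation}\label{eq:late}
		K_l \models \exists y\ \varphi_{j,r}(\bar c, y) \qquad \text{and} \qquad K_l \models \lnot \varphi_{j,r}(\bar c, i) \text{ for all } i < m_{t'}.
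	\end{equation}

	Secondly, we show that the demand is met early in $K_{l'}$. Consider an $l'$-step $\tau$ with $v \leq \tau < r$. Since $\nu$ stays on the stack during these steps and $l' < l$ holds, step $\tau$ does not take place in block $k$ or below. As block $k + 1$ is not active, it takes place in block $k + 2$ or above. So the parent of its base occupies the last place of block $k + 1$ or a higher position. Any node at such a position, from step $v$ on, has entry time at least $v$. Hence, the base has level at least $v$, and step $\tau$ keeps the first $m_v$ entries. This shows that $\beta^{l'}_r$ extends $\beta^{l'}_v$.

	Let $\bar b$ list the entries of $\beta^{l'}_v$ at the indices $\gamma(\bar c)$. By (\ref{eq:certificate}), these indices are below $m_{v-1}$, and we have $j \leq v - 1$. So $W_j(\bar b)$ was appended at step $v - 1$ and occurs in $\beta^{l'}_v$ at some index $i < m_v$. By (\ref{eq:late}), we have $K_{l'} \models \exists y\ \varphi_{j,r}(\gamma(\bar c), y)$. With (\ref{eq:K}), this yields $N \models \exists y\ \varphi_{j,r}(\bar b, y)$. Now, (\ref{eq:W1}) and (\ref{eq:K}) imply $K_{l'} \models \varphi_{j,r}(\gamma(\bar c), i)$.

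	Applying $\delta$, we obtain $K_l \models \varphi_{j,r}(\bar c, \delta(i))$. However, (\ref{eq:certificate}) gives $\delta(i) < m_{G(v)} \leq m_{t'}$. This contradicts (\ref{eq:late}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
	Consider $l' < l$. For part a), assume in addition that $l$ is at most the constant value of $q$. We show that $K_l$ and $K_{l'}$ are not isomorphic, which proves both parts.

	Otherwise, we can choose a function $G$ as in Lemma~\ref{lem:certificate}. Given $u \in \N$, we search for an active block $k$ with $l \leq q(k)$ and a step $t$ such that the assumption of that lemma holds and the base of block $k$ has level at least $u$. These conditions are decidable. To see that the search succeeds, pick a permanent block $k_1$ with $E(k_1) \geq u$ and $l \leq q(k_1)$. Apply Lemma~\ref{lem:parity} with $g(a) := G(a + 1)$ and $b := E(k_1) + 1$. We obtain an active permanent block $k > k_1$ with
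	\begin{equation*}
		G(E(k) + 1) < E(k + 1).
	\end{equation*}
	So (\ref{eq:certificate}) holds for $t := G(E(k+1))$. The level of the base of block $k$ is at least the entry time $E(k - 1) \geq u$ of its parent.

	By Lemma~\ref{lem:certificate}, whatever base our search returns is permanent. We have thus computed a sequence of permanent nodes with unbounded levels, in contradiction to Lemma~\ref{lem:permanent}.
\end{proof}

It remains to combine the cases:

\begin{proof}[Proof of Theorems~\ref{thm:vaught} and \ref{thm:many}]
	Theorem~\ref{thm:many} follows from Theorem~\ref{thm:finite} if $T$ has finitely many types, and from Proposition~\ref{prop:not_ACA} otherwise.

	For Theorem~\ref{thm:vaught}, Proposition~\ref{prop:reversal} shows that b) implies a). Conversely, assume $\WKL$, and let $T$ be a complete theory with two non-isomorphic models. If $T$ has finitely many types, then it has three pairwise non-isomorphic models by Theorem~\ref{thm:finite}. Otherwise, the same follows from Proposition~\ref{prop:ACA} if arithmetical comprehension holds, and from Proposition~\ref{prop:not_ACA} if it fails.
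\end{proof}

In particular, Ehrenfeucht's examples cannot be obtained from compactness alone, and neither can any other example of this kind:

\begin{corollary}
	For each standard $n \geq 2$, the system $\WKLn$ proves that the existence of a complete theory with exactly $n$ models implies arithmetical comprehension. In an $\omega$-model of $\WKLn$ that is not closed under the Turing jump, every complete theory has one or infinitely many models.
\end{corollary}

\begin{proof}
	For the first claim, we apply Theorem~\ref{thm:many}~a) with $q := n + 1$. The second claim follows from Theorem~\ref{thm:many}~b), since $\omega$-models satisfy all induction axioms.
\end{proof}

We end with a remark on the role of induction. Theorem~\ref{thm:vaught} needs nothing beyond $\RCAn$. In Theorem~\ref{thm:many}~b), $\Pi^0_2$-induction is used only to show that the permanent nodes fill blocks of nonstandard length. We do not know whether it can be removed. Also, we have not excluded that a theory with finitely many types has exactly $n$ models for a nonstandard number $n$, in a model of $\WKLn$ without arithmetical comprehension. Even with an infinite sequence of pairwise non-isomorphic models at hand, the obvious argument against this requires a pigeonhole principle for the $\Sigma^1_1$-relation of isomorphism.

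\end{document}
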